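\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[The trace inequality at characteristic points]{A characterization of the trace inequality at characteristic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a system of smooth H\"ormander vector fields of arbitrary step, or a Martinet-type pair with real exponent $\alpha\geq1$, and let $\Omega$ be an open set with smooth boundary. We prove that the Besov trace inequality for the perimeter measure holds near a boundary point, for all $p>1$, if and only if $\Omega$ is uniform there. This happens if and only if the superlevel sets of certain explicit blow-up polynomials are nonempty and connected. We also show that the perimeter measure is always upper Ahlfors regular, and that the inequality always holds if the gradient is integrated on both sides of the boundary.
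\end{abstract}

\maketitle

\section{Introduction}

On a smooth Euclidean domain, a function with gradient in $L^p$, $p>1$, has boundary values with $1-1/p$ derivatives in $L^p$. This is Gagliardo's theorem \cite{Ga}. For a subelliptic gradient $Xf=(X_1f,\dots,X_kf)$ the difficulty lies at the characteristic points, where all the $X_j$ are tangent to the boundary. Gerosa, Monti and Morbidelli \cite{GMM} proved the analogous estimate in the half-space $\{z>0\}\subset\R^3$ for
\begin{equation}\label{mart}
X_1=\p_x,\qquad X_2=\p_y+|x|^\alpha\p_z,\qquad \alpha\geq1,
\end{equation}
and left other surfaces and other vector fields for future work. In this paper we consider all smooth hypersurfaces, both for \eqref{mart} and for all H\"ormander systems, and we find a necessary and sufficient condition for the estimate.

Let $\phi\in C^\infty(\R^n)$, $n\geq2$, satisfy $\nabla\phi\neq0$ on $\Sigma=\{\phi=0\}$. Let $\Omega=\{\phi>0\}$ and fix $o\in\Sigma$. We work in one of the following settings.
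\begin{itemize}
\item[(H)] $X_1,\dots,X_k$ are smooth and their commutators of length at most $m$ span $\R^n$ at $o$.
\item[(M)] $X$ is the pair \eqref{mart}. In this case we let $m=\lceil\alpha\rceil+1$.
\end{itemize}
Let $d$ be the Carnot--Carath\'eodory distance and $B(q,r)$ its closed balls. We fix $Q>1$ such that, for small balls near $o$,
\begin{equation}\label{doub}
|B(q,tr)|\leq Ct^Q|B(q,r)|,\qquad t\geq1 .
\end{equation}
One can take $Q=mn$ in case (H), the homogeneous dimension in a Carnot group, and $Q=\alpha+3$ in case (M). The perimeter measure on $\Sigma$ is
\[
d\mu=\frac{|X\phi|}{|\nabla\phi|}\,d\mathcal H^{n-1}.
\]
We say that the \emph{trace inequality holds at $o$ with exponent $p$} if there are bounded neighborhoods $U'\subset U$ of $o$ and $C>0$ such that, for all $f\in C^1(\overline\Omega)$,
\begin{equation}\label{trace}
[f]^p:=\int_{\Sigma\cap U'}\int_{\Sigma\cap U'}\frac{|f(u)-f(v)|^p\,d\mu(u)\,d\mu(v)}{d(u,v)^{p-1}\mu(B(u,d(u,v)))}\leq C\int_{\Omega\cap U}|Xf|^p\,dx.
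\end{equation}
We say that $\Omega$ is \emph{uniform at $o$} if there is $A\geq1$ with the following property. Any $x,y\in\Omega$ near $o$ are joined by a curve in $\Omega$ of length at most $A\,d(x,y)$, and each point $x'$ of the curve splits it into two arcs, the shorter of which has length at most $A\,d(x',\Sigma)$.

Our condition involves polynomials $P_{q,r}$ on a model space $\G$. In case (H), let $X_I=X_{i_1}\cdots X_{i_\ell}$ and $|I|=\ell$ for a word $I=(i_1,\dots,i_\ell)$. Let $\G$ be the free nilpotent group of step $m$ on $k$ generators, and let $g_I$ be the iterated-integral coordinates of $g\in\G$ (see Section~\ref{metric}). We put
\[
\la(q,r)=\sum_{1\leq|I|\leq m}r^{|I|}|X_I\phi(q)|,\qquad
P_{q,r}(g)=\frac1{\la(q,r)}\sum_{1\leq|I|\leq m}r^{|I|}X_I\phi(q)\,g_I .
\]
In case (M), let $\G=\R^3$ and
\begin{equation}\label{box}
\Phi_{q,r}(w)=q+\big(rw_1,\;rw_2,\;r|q_1|^\alpha w_2+r^2(|q_1|+r)^{\alpha-1}w_3\big).
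\end{equation}
We put $\la(q,r)=\sum_{1\leq|\beta|\leq m}|\p^\beta(\phi\circ\Phi_{q,r})(0)|$, and we let $P_{q,r}$ be the Taylor polynomial of degree $m$ at $0$ of $(\phi\circ\Phi_{q,r}-\phi(q))/\la(q,r)$.

A \emph{blow-up at $o$} is a limit of polynomials $P_{q_j,r_j}$ with $q_j\in\Sigma$, $q_j\to o$ and $r_j\to0$. Because of the normalization, such limits exist along subsequences and are nonconstant.

\begin{theorem}\label{main}
In both settings \emph{(H)} and \emph{(M)}, the following are equivalent:
\begin{itemize}
\item[i)] the trace inequality holds at $o$ for every $p\in\left]1,\infty\right[$;
\item[ii)] the trace inequality holds at $o$ for some $p\geq Q$;
\item[iii)] $\Omega$ is uniform at $o$;
\item[iv)] for every blow-up $P$ at $o$ and every $c\in\R$, the set $\{P>c\}$ is nonempty and connected.
\end{itemize}
Moreover, if the trace inequality holds at $o$ for some $p>1$, then every blow-up at $o$ is unbounded above.
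\end{theorem}

For a single exponent $p<Q$ we do not obtain a characterization: the theorem gives one sufficient condition and one necessary condition. The next result needs no hypothesis on $\Sigma$ beyond smoothness.

\begin{theorem}\label{always}
In both settings, for $q$ near $o$ and $r$ small,
\begin{equation}\label{ahl}
\mu(B(q,r))\leq C\,\frac{|B(q,r)|}{r}.
\end{equation}
Moreover, for every $p>1$ there are $U'\subset U$ and $C$ such that $[f]^p\leq C\int_U|Xf|^p\,dx$ for all $f\in C^1(\R^n)$.
\end{theorem}

The main theorem of \cite{GMM} is the case $\phi=z$ of (M). There $\phi\circ\Phi_{q,r}$ is affine, so every blow-up is linear and \eqref{trace} holds at the origin. Its two sides have the same homogeneity under $(x,y,z)\mapsto(Rx,Ry,R^{\alpha+1}z)$, and letting $R\to\infty$ gives the inequality on the whole half-space.

Condition iv) also yields explicit criteria. We write $X_{[I]}=[X_{i_1},[X_{i_2},\dots,X_{i_\ell}]]$.

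\begin{corollary}\label{comm}
In case \emph{(H)}, assume that for $q\in\Sigma$ near $o$ and $r$ small
\begin{equation}\label{adm}
\sum_{1\leq|I|\leq m}r^{|I|}|X_I\phi(q)|\leq C\sum_{1\leq|I|\leq m}r^{|I|}|X_{[I]}\phi(q)|.
\end{equation}
Then i)--iv) hold on both sides of $\Sigma$.
\end{corollary}

\begin{corollary}\label{class}
Let $\alpha=2$ in \eqref{mart} and let $\Omega=\{z>F(x,y)\}$, with $F$ smooth, $F(0)=0$ and $\nabla F(0)=0$. Then i)--iv) hold at the origin if and only if there is $c>0$ such that, at each point near $0\in\R^2$,
\begin{equation}\label{alt}
c|D^2F|\leq|x|+|\nabla F|^{1/2}\qquad\text{or}\qquad D^2F\leq-c|D^2F|\,\mathrm{Id}.
\end{equation}
They hold on both sides of $\Sigma$ if and only if, for some $c>0$, the first inequality holds near $0$.
\end{corollary}

For instance, they hold for $F=xy^2$, $y^3$ and $-x^2-y^2$, and they fail for $F=x^2y$, $xy$ and $x^2+y^2$.

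For noncharacteristic boundaries, trace theorems go back to Berhanu and Pesenson \cite{BP} and to Monti and Morbidelli \cite{MM02}. Street \cite{St} has recently developed the theory in Besov and Triebel--Lizorkin scales. Characteristic boundaries have been treated directly in special models, see \cite{BCX,MM02,GMM}. The metric approach of Danielli, Garofalo and Nhieu \cite{DGN}, continued by Mal\'y \cite{Ma} and by Gibara and Shanmugalingam \cite{GS}, deduces trace theorems from uniformity, or a related property, together with Ahlfors estimates. The implication iii)$\Rightarrow$i) follows this line. The additional point is that we keep the kernel in \eqref{trace} without assuming that $\mu$ is doubling or lower Ahlfors regular. This is needed: for $F=-x^2-y^2$ one has $\mu(B(0,r))\simeq r^{9/2}$, whereas $|B(0,r)|/r\simeq r^4$.

The closest results on the geometric hypotheses are due to Monti and Morbidelli. In \cite{MM05} they prove uniformity of $C^{1,1}$ domains in groups of step two. In step three they give a sufficient condition for the John property, which is the model for \eqref{adm}, and a counterexample. In \cite{MM18} they prove uniformity and Ahlfors regularity under a flatness condition, for one family of vector fields in $\R^3$. The bound \eqref{ahl} is proved in \cite{CG,DGN} under additional assumptions, such as type at most two, and it is a hypothesis in \cite{CGN}. We are not aware of an earlier necessary and sufficient condition in step three or higher, either for \eqref{trace} or for uniformity.

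\step{Notation.} The letters $C$ and $c$, when they do not denote a level of $P$, are positive constants independent of the points and radii under consideration. We write $a\simeq b$ for $ca\leq b\leq Ca$. The meaning of ``near $o$'' and ``small'' may depend on the parameters fixed before. We denote by $D_L$ the open Euclidean ball of radius $L$ centered at $0$, and by $f_B$ the Lebesgue mean of $f$ on $B$.

\section{The metric and the defining function}\label{metric}

In both settings, points near $o$ are joined by geodesics and
\begin{equation}\label{hold}
c|x-y|\leq d(x,y)\leq C|x-y|^{1/m}.
\end{equation}
For small balls $B=B(q,r)$ we have
\begin{equation}\label{poin}
\int_B|f-f_B|\leq Cr\int_{B(q,Cr)}|Xf| .
\end{equation}
In case (H), \eqref{doub} and \eqref{hold} are in \cite{NSW} and \eqref{poin} is Jerison's inequality \cite{J}. Case (M) is checked below. By \cite{GN96} or \cite[Section 9]{HK}, \eqref{doub} and \eqref{poin} imply that, for some $\kappa>1$,
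\begin{equation}\label{sob}
\Big(\frac1{|B|}\int_B|f-f_B|^\kappa\Big)^{1/\kappa}\leq\frac{Cr}{|B|}\int_B|Xf|.
\end{equation}

Let $V$ be either $\Omega$ or a component of $\Omega\cap O$, where $O\supset B$ is open. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $\left]-\infty,1/2\right]$ and to $1$ on $\left[1,\infty\right[$. We apply \eqref{sob} to $\chi(\phi/\e)1_V$ and let $\e\to0$. The coarea formula gives
\begin{equation}\label{iso}
\Big(\frac{\min\{|B\cap V|,|B\setminus V|\}}{|B|}\Big)^{1/\kappa}\leq\frac{Cr}{|B|}\,\mu(B\cap\p V).
\end{equation}
In particular, balls centered on $\Sigma$ have positive $\mu$-measure.

We shall use diffeomorphisms $\Phi=\Phi_{q,r}$, defined on $D_1$, such that
\begin{equation}\label{chart}
\Phi(0)=q,\quad\Phi(D_1)\subset B(q,Cr),\quad|\det d\Phi|\simeq|B(q,r)|,\quad|Y_j|\leq C,
\end{equation}
where $Y_j=\Phi^*(rX_j)$. The last bound implies that $B(q,c\eta r)\subset\Phi(D_\eta)$ for $0<\eta<1$.

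\step{Case (H).} Maps satisfying \eqref{chart} are given by the Nagel--Stein--Wainger theorem, in the form of \cite[Section 7.1]{SS}. In addition, the $Y_j$ are bounded in $C^\ell(D_1)$ for every $\ell$, and the largest determinant formed with $n$ of their commutators of length at most $m$ is bounded below. These bounds are uniform in $q$ and $r$.

A \emph{control} of length $T$ is a measurable map $\xi:[0,T]\to\R^k$ with $|\xi|\leq1$. Let $E_r(q,\xi)$ be the endpoint of the solution of $\dot\gamma=r\sum\xi_jX_j(\gamma)$, $\gamma(0)=q$, and let
\[
S_I(\xi)=\int_{0<t_1<\dots<t_\ell<T}\xi_{i_1}(t_1)\cdots\xi_{i_\ell}(t_\ell)\,dt .
\]
Repeated use of the fundamental theorem of calculus gives, for smooth $f$,
\begin{equation}\label{chen}
f(E_r(q,\xi))=f(q)+\sum_{1\leq|I|\leq m}r^{|I|}X_If(q)S_I(\xi)+O((Tr)^{m+1}).
\end{equation}
We recall the following facts, see \cite[Chapter 7]{FV}. The points $S(\xi)=(S_I(\xi))_{1\leq|I|\leq m}$ form the Carnot group $\G$, and $S(\xi*\zeta)=S(\xi)S(\zeta)$ for the concatenation of controls. The coordinates $g_I$ are polynomials in exponential coordinates. The horizontal curves issuing from $g$ are $t\mapsto gS(\xi|_{[0,t]})$. If $Z_1,\dots,Z_k$ are the left-invariant generators and $e$ is the identity, then $Z_Ig_J(e)=\delta_{IJ}$. The use of $\G$ as a universal model goes back to Rothschild and Stein \cite{RS}.

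\step{Case (M).} By \cite[Theorem 2.1]{GMM},
\[
d(q,q')\simeq|q_1-q_1'|+|q_2-q_2'|+\min\big\{|\Delta|^{1/(\alpha+1)},\,|\Delta|^{1/2}|q_1|^{(1-\alpha)/2}\big\},
\]
where $\Delta=q_3-q_3'+|q_1|^\alpha(q_2'-q_2)$. This gives \eqref{hold} and $|B(q,r)|\simeq r^4(|q_1|+r)^{\alpha-1}$. For the map \eqref{box} we have $Y_1=\p_1$ and $Y_2=\p_2+a(w_1)\p_3$, where
\[
a(s)=\frac{|q_1+rs|^\alpha-|q_1|^\alpha}{r(|q_1|+r)^{\alpha-1}}
\]
is uniformly bounded on bounded sets. For the pair $\Phi(w),\Phi(w')$ one finds
\[
\Delta=r^2(|q_1|+r)^{\alpha-1}\big(w_3-w_3'+a(w_1)(w_2'-w_2)\big).
\]
Distinguishing $|q_1|\leq2(L+1)r$ from the opposite case, we obtain
\begin{equation}\label{boxes}
B(q,Lr)\subset\Phi(D_{C_L}),\qquad d(\Phi(w),\Phi(w'))\leq C_Lr|w-w'|^{1/m}\ \text{ on }D_L .
\end{equation}
In particular, \eqref{chart} holds.

To prove \eqref{poin} we may assume $q_1\geq0$. Then $a(s')-a(s)\geq1$ for $s\in[0,1]$ and $s'\in[2,3]$. Given $w$ and $w'=(w_1',w_2+h_2,w_3+h_3)$ in a fixed cube $K$, define $\tau,\tau'$ by
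\[
\tau+\tau'=h_2,\qquad a(s)\tau+a(s')\tau'=h_3 .
\]
These numbers are bounded and do not depend on $(w_2,w_3)$. We go from $w$ to $w'$ in five moves: along $\pm Y_1$ to the abscissa $s$, along $Y_2$ for time $\tau$, along $Y_1$ to $s'$, along $Y_2$ for time $\tau'$, and along $\pm Y_1$ to $w_1'$. For $\tilde f=f\circ\Phi$, we bound $|\tilde f(w)-\tilde f(w')|$ by the integral of $|Y\tilde f|$ on this path. We integrate first in $(w_2,w_3)$, which are only translated along the path, then in $(s,s')$, and then in the remaining variables. The result is $\int_K\int_K|\tilde f(w)-\tilde f(w')|\leq C\int_{K'}|Y\tilde f|$ for a larger fixed cube $K'$. By \eqref{boxes}, this gives \eqref{poin}.

\begin{lemma}\label{gauge}
Let $L\geq1$, let $q$ be near $o$ and $r$ small. Write $\la=\la(q,r)$ and $\psi=(\phi\circ\Phi_{q,r}-\phi(q))/\la$. Then:
\begin{itemize}
\item[a)] $cr^m\leq\la\leq Cr$ and $\la(q,Lr)\geq L\la$;
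\item[b)] $|\phi(x)-\phi(y)|\leq C_L\la\,d(x,y)/r$ for $x,y\in B(q,Lr)$;
\item[c)] $\|\psi\|_{C^{m+1}(D_1)}\leq C$ and $\sum_{1\leq|\beta|\leq m}|\p^\beta\psi(0)|\geq c$;
\item[d)] in case \emph{(H)}, $\phi(E_r(q,\xi))=\phi(q)+\la\,(P_{q,r}(S(\xi))+O(r))$ for controls of length at most $L$; in case \emph{(M)}, $\psi=P_{q,r}+O(r)$ in $C^{m+1}(D_L)$.
\end{itemize}
\end{lemma}

\begin{proof}
\textit{Case (H).} Some commutator of length at most $m$ is transversal to $\Sigma$ at $o$. This gives the lower bound in a), and the rest of a) is clear. Then d) follows from \eqref{chen}. For each nonempty word $J$ we have
\begin{equation}\label{bern}
r^{|J|}|X_J\phi|\leq C_{J,L}\,\la\quad\text{on }B(q,Lr).
\end{equation}
Indeed, apply \eqref{chen} to $f=r^{|J|}X_J\phi$. The terms involving words of total length at most $m$ are bounded by $C_L\la$ by definition, and all the others are $O(r^{m+1})$. Integrating \eqref{bern} along geodesics gives b).

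By the uniform bounds on the $Y_j$, each $\p^\beta$ with $1\leq|\beta|\leq m+1$ is a combination, with bounded coefficients, of the $Y_J$ with $1\leq|J|\leq m(m+1)$. Since $\psi(0)=0$, \eqref{bern} gives the upper bound in c). Conversely, the $Y_J$ with $1\leq|J|\leq m$ are bounded combinations of the $\p^\beta$ with $1\leq|\beta|\leq m$, and $\sum_{1\leq|J|\leq m}|Y_J\psi(0)|=1$. This gives the lower bound.

\textit{Case (M).} The map $\Phi$ is affine, with $\|d\Phi\|\leq Cr$ and $\|d\Phi^{-1}\|\leq Cr^{-\alpha-1}$. Hence $cr^m\leq\la\leq Cr$. Also, $\Phi_{q,Lr}(w)=\Phi_{q,r}(Lw_1,Lw_2,L'w_3)$ with $L'\geq L^2$, which completes a). The derivatives of $\psi$ of order $m+1$ are $O(r^{m+1}/\la)=O(r)$, whence d) and c). Finally, b) follows from d), \eqref{boxes} and the bounds on the $Y_j$.
\end{proof}

By b), if $x\in B(q,Lr)$ and $|\phi(x)|\geq\sigma\la(q,r)$, then $d(x,\Sigma)\geq c_{\sigma,L}\,r$. We use this repeatedly.

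\section{The upper Ahlfors property}

The counting argument in the next lemma is the one used by B\"ar \cite{Ba} for zero sets of functions of finite vanishing order.

\begin{lemma}\label{euc}
Let $\psi$ satisfy Lemma \ref{gauge}\,c). There are $\eta,C>0$, depending only on $n$, $m$ and the constants in c), such that for all $b\in\R$ and $0<\e<1$
\[
\mathcal H^{n-1}(\{\psi=b,\ \nabla\psi\neq0\}\cap D_\eta)\leq C,\qquad|\{|\psi-b|\leq\e\}\cap D_\eta|\leq C\e^{1/m}.
\]
\end{lemma}

\begin{proof}
For some $1\leq\ell\leq m$, the form $\omega\mapsto\p_\omega^\ell\psi(0)$ has modulus at least $c$ on a spherical cap of fixed size. Choose unit vectors $\omega_1,\dots,\omega_n$ in this cap with $|\det(\omega_1,\dots,\omega_n)|\geq c$. For small $\eta$ we have $|\p_{\omega_i}^\ell\psi|\geq c$ on $D_\eta$.

By Rolle's theorem, a line parallel to $\omega_i$ meets $\{\psi=b\}\cap D_\eta$ in at most $\ell$ points. If $N$ is the unit normal to the level set, the area formula gives $\int|\langle N,\omega_i\rangle|\,d\mathcal H^{n-1}\leq C$. Since $\sum_i|\langle N,\omega_i\rangle|\geq c$, the first bound follows.

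For the second, recall that if $|h^{(\ell)}|\geq c$ on an interval, then the subset where $|h|\leq\e$ has length at most $C\e^{1/\ell}$ \cite{CCW}. Apply this on the lines parallel to $\omega_1$ and use Fubini's theorem.
\end{proof}

\begin{proposition}\label{upper}
For $q$ near $o$ and $r$ small, \eqref{ahl} holds and
\begin{equation}\label{sub}
|\{x\in B(q,r):|\phi(x)|\leq\e\la(q,r)\}|\leq C\e^{1/m}|B(q,r)|,\qquad0<\e<1 .
\end{equation}
\end{proposition}

\begin{proof}
Choose $R\simeq r$, $R\geq r$, such that $B(q,r)\subset\Phi(D_\eta)$ for $\Phi=\Phi_{q,R}$. Let $\psi$ be the corresponding function and $b=-\phi(q)/\la(q,R)$. The measure $|\nabla\phi|^{-1}\mathcal H^{n-1}$ on $\Sigma$ is the pull-back by $\phi$ of the Dirac mass at $0$. A change of variables therefore gives
\[
\mu(\Phi(D_\eta))=\frac1R\int_{\{\psi=b\}\cap D_\eta}\frac{|Y\psi|}{|\nabla\psi|}\,|\det d\Phi|\,d\mathcal H^{n-1}.
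\]
Now \eqref{ahl} follows from \eqref{chart}, \eqref{doub} and the first bound of Lemma~\ref{euc}. As $\la(q,r)\leq\la(q,R)$, the second bound gives \eqref{sub}.
\end{proof}

\section{Scheme of the proof}

The implication i)$\Rightarrow$ii) is trivial. We prove iv)$\Rightarrow$iii)$\Rightarrow$i) in Section~\ref{suff}, and ii)$\Rightarrow$iv) in Section~\ref{nec}. It is convenient to express uniformity through the usual corkscrew and chain conditions.
\begin{itemize}
\item[(A1)] There is $\e\in\left]0,1\right[$ such that, for $q\in\Sigma$ near $o$ and $r$ small, some point $x_{q,r}\in\Omega\cap B(q,r)$ satisfies $d(x_{q,r},\Sigma)\geq\e r$.
\item[(A2)] For each $\sigma\in\left]0,1\right[$ there is $A$ with the following property, for $q\in\Sigma$ near $o$ and $r$ small. Any two points of $\Omega\cap B(q,r)$ at distance at least $\sigma r$ from $\Sigma$ are joined by a curve of length at most $Ar$ that stays at distance at least $r/A$ from $\Sigma$.
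\end{itemize}

\begin{lemma}\label{unif}
$\Omega$ is uniform at $o$ if and only if \emph{(A1)} and \emph{(A2)} hold.
\end{lemma}

\begin{proof}
Let $\Omega$ be uniform at $o$. Join a point of $\Omega\cap B(q,r/2)$ to a fixed point of $\Omega$. The point at arc length $r/2$ on this curve proves (A1). The uniform curve between two points as in (A2) has length at most $2Ar$ and stays at distance at least $\sigma r/(2A)$ from $\Sigma$.

Conversely, let $x,y\in\Omega$ and $R=d(x,y)$. If one of the two points has distance at least $2R$ from $\Sigma$, we use a geodesic. Otherwise let $q\in\Sigma$ be nearest to $x$ and $s=d(x,q)$. Using (A2) with $\sigma=\e/5$, we join successively $x,x_{q,s},x_{q,2s},\dots,x_{q,2^\ell s}$, where $2R\leq2^\ell s<4R$. We do the same from $y$. The two final points lie in $B(q,9R)$ at distance at least $2\e R$ from $\Sigma$, so (A2) joins them as well. The lengths of the pieces and their distances from $\Sigma$ are controlled by the same geometric progression, so the resulting curve is uniform.
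\end{proof}

In the necessity part we need nonsmooth test functions. Let $h$ be $d$-Lipschitz, with compact support in a small open set $O$ near $o$. Then $|Xh|$ is bounded a.e.\ by the local Lipschitz constant of $h$ \cite{GN98}. The mollifications of $h$ converge uniformly and, by Friedrichs' lemma, their $X$-gradients converge in $L^p$. If $V$ is a component of $\Omega\cap O$, then $\overline V\cap O$ is open and closed in $\overline\Omega\cap O$, because $\Sigma$ is smooth. By Fatou's lemma, \eqref{trace} thus extends to $f=h$ and to $f=h1_{\overline V}$.

\section{Sufficiency}\label{suff}

\begin{proposition}
Condition iv) implies iii).
\end{proposition}

\begin{proof}
\textit{Step 1.} Suppose that (A1) fails. Then there are $q_j\to o$ in $\Sigma$ and $r_j\to0$ such that all points of $\Omega\cap B(q_j,r_j)$ are within $r_j/j^2$ of $\Sigma$. Let $P$ be a blow-up along a subsequence of $(q_j,r_j/j)$. Since $P$ takes a positive value, Lemma~\ref{gauge}\,d) gives $L$ and points $x_j\in B(q_j,Lr_j/j)$ with $\phi(x_j)\geq c\la(q_j,r_j/j)$. Then $d(x_j,\Sigma)\geq cr_j/j$, a contradiction for large $j$.

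\textit{Step 2.} Suppose that (A2) fails for some $\sigma$. Then there are $q_j\to o$ in $\Sigma$, $r_j\to0$, and points $x_j,y_j$ that cannot be joined with $A=j$. We may assume $P_{q_j,r_j}\to P$. Let $\la_j=\la(q_j,r_j)$. By \eqref{sub} for $B(q_j,2r_j)$, the ball $B(x_j,\sigma r_j/2)\subset\Omega$ contains a point $x_j'$ with $\phi(x_j')\geq c\la_j$. We define $y_j'$ in the same way. To reach a contradiction it suffices to join $x_j'$ to $y_j'$, along a subsequence, by curves of length at most $Cr_j$ on which $\phi\geq c\la_j$.

In case (H), write $x_j'=E_{r_j}(q_j,\xi_j)$ and $y_j'=E_{r_j}(q_j,\zeta_j)$ with controls of length at most $2$. Along a subsequence, $S(\xi_j)\to g$ and $S(\zeta_j)\to h$, and $P(g),P(h)>0$. The open set $\{P>0\}$ is connected, so by Chow's theorem it contains a horizontal curve from $g$ to $h$. Adding short arcs at both ends, we get controls $\omega_j$ of bounded length that steer $S(\xi_j)$ to $S(\zeta_j)$ inside a fixed compact subset of $\{P>0\}$. By Lemma~\ref{gauge}\,d), we have $\phi\geq c\la_j$ along the curve issuing from $x_j'$ with control $\omega_j$. Call its endpoint $y_j''$. Since $S(\xi_j*\omega_j)=S(\zeta_j)$, formula \eqref{chen} for the coordinate functions gives $|y_j''-y_j'|\leq Cr_j^{m+1}$. By \eqref{hold}, $d(y_j'',y_j')=o(r_j)$. By Lemma~\ref{gauge}\,b), a geodesic from $y_j''$ to $y_j'$ completes the curve.

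In case (M), the preimages of $x_j'$ and $y_j'$ under $\Phi_{q_j,r_j}$ converge along a subsequence to points of $\{P>0\}$. Hence, for every $\eta>0$, they are joined by chains of boundedly many points, with Euclidean steps at most $\eta$, in a compact subset of $\{P>0\}$ independent of $\eta$ and $j$. We join the images of consecutive points by geodesics. For small $\eta$, \eqref{boxes} and Lemma~\ref{gauge}\,b),\,d) show that the resulting curve has the required properties.
\end{proof}

\begin{proposition}\label{tr}
Condition iii) implies i).
\end{proposition}

\begin{proof}
\textit{Step 1.} Let $r_i=2^{-i}$. For $u\in\Sigma$ let $W_i(u)=B(x_{u,r_i},\e r_i/2)$. For a large constant $A$, let
\[
\begin{gathered}
L_i=\{x\in\Omega:r_i/A\leq d(x,\Sigma)\leq Ar_i\},\\
G_i(u)^p=\frac1{|B(u,r_i)|}\int_{B(u,Ar_i)\cap L_i}|Xf|^p .
\end{gathered}
\]
Let $v\in\Sigma$ with $d(u,v)\leq r_i$, and let $i'\in\{i,i+1\}$. By (A2), $W_i(u)$ and $W_{i'}(v)$ are linked by a chain of boundedly many balls of radius $\simeq r_i$ in $B(u,Ar_i)\cap L_i$, in which consecutive balls share a ball of comparable radius. By \eqref{sob},
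\[
|f_{W_i(u)}-f_{W_{i'}(v)}|\leq Cr_iG_i(u).
\]
Also, $f_{W_i(u)}\to f(u)$ as $i\to\infty$. For $r_{\ell+1}<d(u,v)\leq r_\ell$ we deduce
\begin{equation}\label{tel}
|f(u)-f(v)|\leq C\sum_{i\geq\ell}r_i\big(G_i(u)+G_i(v)\big).
\end{equation}
Take $U'$ so small that only large indices $\ell$ occur, and let $U$ contain all the balls involved. With $\sigma=(p-1)/2$, H\"older's inequality gives
\begin{equation}\label{sum}
[f]^p\leq C\sum_\ell\sum_{i\geq\ell}r_\ell^{1-p}\,2^{\sigma(i-\ell)}r_i^p\int_{\Sigma\cap U'}G_i^pK_\ell\,d\mu,
\end{equation}
where
\[
K_\ell(u)=\int_{r_{\ell+1}<d(u,v)\leq r_\ell}\Big(\frac1{\mu(B(u,d(u,v)))}+\frac1{\mu(B(v,d(u,v)))}\Big)d\mu(v).
\]

\textit{Step 2.} We claim that, for $x$ near $o$ and $i\geq\ell$,
\begin{equation}\label{ent}
\int_{B(x,Ar_i)}K_\ell\,d\mu\leq C(1+i-\ell)\frac{|B(x,r_i)|}{r_i}.
\end{equation}
The ball $B(u,r_\ell)$ is covered by boundedly many balls of radius $r_\ell/4$, and each of them is contained in $B(v,r_{\ell+1})$ for each of its points $v$. So the second term of $K_\ell$ contributes at most $C$. The first term contributes the Stieltjes integral $\int dM/M$ over $\left]r_{\ell+1},r_\ell\right]$, where $M(t)=\mu(B(u,t))$ is nondecreasing and right-continuous. Therefore
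\[
K_\ell(u)\leq C+\log\frac{\mu(B(u,r_\ell))}{\mu(B(u,r_{\ell+1}))}.
\]
Now cover $B(x,Ar_i)$ by boundedly many balls $B'$ of radius $r_i/4$. Let $M_0=C|B(x,r_i)|/r_i$ with $C$ large. For $u\in B'$ we have $B'\subset B(u,r_{\ell+1})$. By \eqref{ahl} and \eqref{doub}, $\mu(B')\leq M_0$ and $\mu(B(u,r_\ell))\leq2^{Q(i-\ell)}M_0$. Since $t\log(M_0/t)\leq M_0$ for $t>0$,
\[
\int_{B'}K_\ell\,d\mu\leq\mu(B')\Big(C+\log\frac{2^{Q(i-\ell)}M_0}{\mu(B')}\Big)\leq C(1+i-\ell)M_0 .
\]
This proves \eqref{ent}.

\textit{Step 3.} By Fubini's theorem and \eqref{ent}, the integral in \eqref{sum} is at most $C(1+i-\ell)r_i^{-1}\int_{L_i\cap U}|Xf|^p$. Hence
\[
[f]^p\leq C\sum_i\Big(\sum_{\ell\leq i}(1+i-\ell)2^{-\sigma(i-\ell)}\Big)\int_{L_i\cap U}|Xf|^p\leq C\int_{\Omega\cap U}|Xf|^p,
\]
because the sets $L_i$ have bounded overlap.
\end{proof}

\begin{proof}[Proof of Theorem \ref{always}]
The bound \eqref{ahl} is in Proposition~\ref{upper}. By \eqref{sub} and Lemma~\ref{gauge}\,b), for $u\in\Sigma$ the ball $B(u,2r_i)$ contains a ball $W_i(u)$ of radius $\simeq r_i$ at distance $\simeq r_i$ from $\Sigma$, on one side or the other. Let $\mathcal M$ be the uncentered maximal function of $|Xf|1_U$ over small balls. For $v$ and $i'$ as in Step 1 above, \eqref{sob} gives
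\[
|f_{B(u,r_i)}-f_{B(v,r_{i'})}|\leq\frac{Cr_i}{|B(u,2r_i)|}\int_{B(u,2r_i)}|Xf|\leq Cr_i\inf_{W_i(u)}\mathcal M .
\]
Thus \eqref{tel} holds if, in the definition of $G_i$, we replace $|Xf|$ by $\mathcal M$ and let $L_i$ lie on both sides of $\Sigma$. Steps 2 and 3 then bound $[f]^p$ by $C\int\mathcal M^p$, and the maximal theorem concludes the proof.
\end{proof}

\section{Necessity}\label{nec}

We first derive two metric consequences of \eqref{trace}. They have counterparts for Euclidean Sobolev extension domains, see \cite{HKT} and \cite{Ko}, respectively. Here the first one needs a stopping argument, since $\mu$ is not known to be doubling.

\begin{proposition}\label{dens}
If the trace inequality holds at $o$ for some $p>1$, then $|\Omega\cap B(q,t)|\geq c|B(q,t)|$ for $q\in\Sigma$ near $o$ and $t$ small.
\end{proposition}

\begin{proof}
Let $\theta=16^{-mn-Q}$. We call a ball $B=B(q,t)$, $q\in\Sigma$, \emph{balanced} if $\mu(B(q',t/16))\geq\theta\mu(B)$ for all $q'\in\Sigma\cap B(q,t/2)$.

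\textit{Step 1.} We claim that there is $c_0\in\left]0,1/2\right]$ such that balanced balls satisfy $|\Omega\cap B|\geq c_0|B|$. As $\Sigma$ is locally connected and $n\geq2$, there is $q'\in\Sigma$ with $d(q,q')=t/4$. Let $f$ be a $16/t$-Lipschitz function equal to $1$ on $B(q,t/16)$ and to $0$ outside $B(q,t/8)$. For $u\in B(q,t/16)$ and $v\in B(q',t/16)$ we have $f(u)-f(v)=1$ and $B(u,d(u,v))\subset B$. So \eqref{trace} gives
\[
\theta^2t^{1-p}\mu(B)\leq Ct^{-p}|\Omega\cap B| .
\]
If $\rho=|\Omega\cap B|/|B|\leq1/2$, this and \eqref{iso} give $\rho^{1/\kappa}\leq C\rho$. Since $\rho>0$ and $\kappa>1$, the claim follows.

\textit{Step 2.} We call $B$ \emph{thin} if $|\Omega\cap B|<c_0|B|$. By \eqref{iso}, a thin ball of radius $t$ satisfies
\begin{equation}\label{thin}
t\mu(B)\geq c|\Omega\cap B| .
\end{equation}
Let $B_0=B(q,t)$ be thin. Thin balls are not balanced. Hence, as long as $B_i$ is thin, we can choose $B_{i+1}\subset B_i$, centered on $\Sigma$, with radius $16^{-i-1}t$ and $\mu(B_{i+1})<\theta\mu(B_i)$.

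By \eqref{hold}, $B_i$ contains a concentric Euclidean ball of radius $c(16^{-i}t)^m$, so that $|\Omega\cap B_i|\geq c(16^{-i}t)^{mn}$. By \eqref{thin} and the choice of $\theta$, the construction must stop. Let $B_N$ be the first ball that is not thin. Then $|\Omega\cap B_N|\geq c16^{-QN}|B_0|$ by \eqref{doub}. Using \eqref{thin} for $B_{N-1}$ and \eqref{ahl} for $B_0$, we get
\[
c16^{-QN}|B_0|\leq t\mu(B_{N-1})\leq\theta^{N-1}t\mu(B_0)\leq C\theta^{N-1}|B_0| .
\]
Thus $N\leq C$, and $|\Omega\cap B_0|\geq|\Omega\cap B_N|\geq c|B_0|$.
\end{proof}

\begin{proposition}\label{llc}
Let the trace inequality hold at $o$ for some $p\geq Q$, and let $0<\e<1$. There is $R$ with the following property. If $x$ is near $o$, $r$ is small, $d(x,y)\leq r$ and $B(x,\e r)\cup B(y,\e r)\subset\Omega$, then $x$ and $y$ are joined by a path in $\Omega\cap B(x,Rr)$.
\end{proposition}

\begin{proof}
Let $R\geq8$, $O=\{d(x,\cdot)<Rr\}$ and $B=B(x,2r)$. Suppose that $x$ and $y$ lie in different components $V$ and $V'$ of $\Omega\cap O$. By \eqref{iso}, both $B\cap\p V$ and $B\cap\p V'$ have $\mu$-measure at least $c_\e|B|/r$. Let
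\[
h=\min\Big\{1,\ \frac1{\log(R/4)}\log^+\frac{Rr}{2d(x,\cdot)}\Big\},\qquad f=h1_{\overline V}.
\]
Then $f=1$ on $B\cap\p V$ and $f=0$ on $B\cap\p V'$. Bounding the kernel from below by means of \eqref{ahl}, we get $[f]^p\geq c_\e r^{-p}|B|$. On the other hand, \eqref{doub} and $p\geq Q$ give
\[
\int|Xh|^p\leq\frac{Cr^{-p}|B|}{(\log R)^p}\sum_{1\leq i\leq\log_2R}2^{i(Q-p)}\leq C(\log R)^{1-p}r^{-p}|B| .
\]
For $R$ large, depending on $\e$, this contradicts \eqref{trace}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $P=\lim P_{q_j,r_j}$ be a blow-up and $\la_j=\la(q_j,r_j)$.

\textit{Step 1: $P$ is unbounded above.} Here we only assume \eqref{trace} for some $p>1$. Fix $L\geq1$. By Proposition~\ref{dens}, \eqref{sub} and Lemma~\ref{gauge}\,a), for large $j$ there is $x_j\in B(q_j,Lr_j)$ with
\[
\phi(x_j)\geq c\la(q_j,Lr_j)\geq cL\la_j,
\]
where $c$ does not depend on $L$. By Lemma~\ref{gauge}\,d), $\sup P\geq cL$.

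Now assume ii). Fix a level $b_0\in\R$ and two points $g,h\in\{P>b_0\}$, and choose $b$ with $b_0<b<\min\{P(g),P(h)\}$. We have to join $g$ to $h$ in $\{P>b_0\}$. The idea is that a Euclidean displacement of the base point changes $P$ only by a constant, so that the level $b$ can be made to play the role of $\Sigma$.

\textit{Step 2: connectedness in case (H).} Since $\nabla\phi(o)\neq0$, there are points $q_j'$ with $\phi(q_j')=-b\la_j$ and $|q_j'-q_j|\leq C\la_j$. For $1\leq|I|\leq m$,
\[
r_j^{|I|}|X_I\phi(q_j')-X_I\phi(q_j)|\leq Cr_j\la_j .
\]
Hence $\la(q_j',r_j)/\la_j\to1$ and $P_{q_j',r_j}\to P$. Write $E_j(\xi)=E_{r_j}(q_j',\xi)$. Lemma~\ref{gauge}\,d) gives, uniformly on controls of bounded length,
\begin{equation}\label{shift}
\phi(E_j(\xi))/\la_j=P(S(\xi))-b+o(1).
\end{equation}
Choose $\xi,\zeta$ with $S(\xi)=g$ and $S(\zeta)=h$, and let $x_j=E_j(\xi)$ and $y_j=E_j(\zeta)$. These points lie in $\Omega$, at distance at least $cr_j$ from $\Sigma$, and $d(x_j,y_j)\leq Cr_j$. By Proposition~\ref{llc}, for large $j$ they are joined by a path in $\Omega\cap B(q_j',Rr_j)$, with $R$ independent of $j$.

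Let $\eta\in\left]0,1\right[$. By \eqref{doub}, a maximal $\eta r_j$-separated subset of this path has at most $N(\eta,R)$ points. As the path is connected, we can extract a chain from $x_j$ to $y_j$ with steps at most $3\eta r_j$. Joining consecutive points by geodesics, we obtain controls $\omega_j$, of length bounded independently of $j$, such that $E_j(\xi*\omega_j)=y_j$. By Lemma~\ref{gauge}\,b), $\phi\geq-C_R\eta\la_j$ along these geodesics. We fix $\eta$ with $C_R\eta<b-b_0$. Then \eqref{shift} shows that, for large $j$, the curve $t\mapsto gS(\omega_j|_{[0,t]})$ stays in $\{P>b_0\}$. Along a subsequence, its endpoint $h_j=gS(\omega_j)$ converges to some $h'\in\G$.

The points $h'$ and $h$ may differ. However, $E_j(\xi*\omega_j*\omega)=E_j(\zeta*\omega)$ for every control $\omega$. By \eqref{shift}, $P(h'g')=P(hg')$ for all $g'\in\G$. Writing $h'=\exp(Z)h$, this says that $P$ is invariant under left translation by $\exp(Z)$. So the polynomial $t\mapsto P(\exp(tZ)h)$ is periodic, and hence constant. Thus $h$ and $h'$ lie in the same component of the open set $\{P>b_0\}$. For large $j$ this component contains $h_j$, and therefore $g$.

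\textit{Step 3: connectedness in case (M).} If $X\phi(o)\neq0$, then $\la_j\simeq r_j$ and $P$ is linear, so there is nothing to prove. Otherwise $\p_z\phi(o)\neq0$. Let $q_j'=q_j-(0,0,b\la_j/\p_z\phi(o))$ and $\Phi_j=\Phi_{q_j',r_j}$. Since $\Phi_j$ is a vertical translate of $\Phi_{q_j,r_j}$, we have $\phi\circ\Phi_j/\la_j\to P-b$ locally uniformly.

The fields $Y_1,Y_2$ are uniformly bounded on bounded sets, so $\Omega$ contains balls of radius $cr_j$ about $\Phi_j(g)$ and $\Phi_j(h)$. By Proposition~\ref{llc} and \eqref{boxes}, $g$ and $h$ are joined, inside a compact set independent of $j$, by a path on which $\phi\circ\Phi_j>0$. For large $j$ we have $P>b_0$ on this path.
\end{proof}

\section{Explicit criteria}

\begin{proof}[Proof of Corollary \ref{comm}]
Let $P=\sum a_Ig_I$ be a blow-up, and let $\delta_t$ be the dilations of $\G$. For $t\geq1$ put $\Lambda_t=\sum t^{|I|}|a_I|\geq t$ and $P_t=P\circ\delta_t/\Lambda_t$. Passing to the limit in \eqref{adm} at $(q_j,tr_j)$, we get
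\[
\sum_{1\leq|I|\leq m}|Z_{[I]}P_t(e)|\geq c .
\]
Thus, in exponential coordinates, the $P_t$ have bounded coefficients, $P_t(0)=0$ and $|\nabla P_t(0)|\geq c$. Choose $\eta$, independent of $t$, such that $|\nabla P_t-\nabla P_t(0)|\leq|\nabla P_t(0)|/10$ on $D_\eta$. Then $\sup P\geq c\eta\Lambda_t$ for all $t$, so $P$ is unbounded above.

Given $g,h\in\G$, choose $t$ so large that $\delta_{1/t}g$ and $\delta_{1/t}h$ lie in $D_{\eta/10}$. Move both points by $\eta/2$ in the direction of $\nabla P_t(0)$, and join the new points by a segment. During the first move $P_t$ increases monotonically, by at least $0.45\,\eta|\nabla P_t(0)|$. Along the segment it varies by at most $0.22\,\eta|\nabla P_t(0)|$. Applying $\delta_t$, we get a path from $g$ to $h$ on which $P\geq\min\{P(g),P(h)\}$. This proves iv). The hypothesis is unchanged if $\phi$ is replaced by $-\phi$.
\end{proof}

\begin{remark}
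Condition \eqref{adm} holds, in any step, if some $X_i$ or some $[X_i,X_j]$ is transversal to $\Sigma$ at $o$. Indeed, both sides are then comparable to $r|X\phi(q)|+r^2$. In particular, it holds for every smooth boundary in step two.
\end{remark}

\begin{proof}[Proof of Corollary \ref{class}]
We use setting (M) with $\phi=z-F$. At $q=(x,y,F(x,y))$ let $\nu=|\nabla F-(0,x^2)|$ and $H=|D^2F|$. With $w'=(w_1,w_2)$,
\[
\phi\circ\Phi_{q,r}(w)=r\big(x^2w_2-\langle\nabla F,w'\rangle\big)+r^2(|x|+r)w_3-\frac{r^2}2D^2F[w',w']+O(r^3),
\]
where the remainder depends only on $w'$. So $\la\simeq r\nu+r^2(|x|+r)+r^2H$. Every blow-up has the form $P=\gamma w_3+T(w')$, and $\deg T\leq2$ when $\gamma=0$.

Assume \eqref{alt}. If $\gamma\neq0$, the superlevel sets of $P$ are epigraphs. The same is true if $\gamma=0$ and $T$ has no critical point, because $T$ then has constant nonzero derivative in some direction of the kernel of its Hessian.

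In the remaining case, $\gamma=0$, $T$ has a critical point $\bar w$, and its quadratic part is nonzero. Along the defining sequence we then have $\la_j\simeq r_j^2H_j$ and $|x_j|+r_j=o(H_j)$. At the points $(x_j,y_j)+r_j\bar w$, the first coordinate is $o(H_j)$, the Hessian of $F$ equals $D^2F(x_j,y_j)+o(H_j)$, and
\[
|\nabla F|\leq x_j^2+o(r_jH_j)=o(H_j^2).
\]
So the first inequality in \eqref{alt} fails at these points, and the second one must hold. Hence the quadratic part of $T$ is positive definite, and the superlevel sets of $P$ are nonempty and connected.

Now suppose that \eqref{alt} fails for every $c$ in every neighborhood of $0$. There are points $(x_j,y_j)\to0$ at which $|x_j|+|\nabla F|^{1/2}<H_j/j$ and the largest eigenvalue of $D^2F$ exceeds $-H_j/j$. With $r_j=H_j/\sqrt j$ we get, along a subsequence, a blow-up that is a nonzero quadratic form in $w'$ and is not positive definite. Either it is bounded above or $\{P>0\}$ is disconnected, so iv) fails.

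For the other side of $\Sigma$ the blow-ups are the polynomials $-P$. The second alternative in \eqref{alt} then becomes $D^2F\geq c|D^2F|\,\mathrm{Id}$. This is incompatible with the original one unless $D^2F=0$, and the last statement follows.
\end{proof}

\begin{remark}
Let $\Omega$ be bounded with connected boundary, and let (H) or (M) hold at each boundary point. Then \eqref{trace} holds on $\Sigma\times\Sigma$, with the right-hand side taken over $\Omega$, if and only if it holds at every point of $\Sigma$. To see the nontrivial direction, cover $\Sigma$ by finitely many small open sets $U_i'$ as in \eqref{trace}. This controls the pairs near the diagonal. It also controls the $L^p(\mu)$-oscillation of $f$ on each $\Sigma\cap U_i'$, since the kernel is bounded below there. The overlaps have positive measure, so the oscillation on the whole of $\Sigma$ is controlled. Away from the diagonal the kernel is bounded above, and the inequality follows.
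\end{remark}

\begin{remark}
If iv) holds on both sides of $\Sigma$, as in Corollary~\ref{comm}, then (A1), \eqref{iso} and \eqref{ahl} give $\mu(B(q,r))\simeq|B(q,r)|/r$ for $q\in\Sigma$ near $o$ and $r$ small. This is the Ahlfors regularity required by the lifting theorems of \cite{DGN,Ma}.
\end{remark}

\begin{thebibliography}{MM18}

\bibitem[BCX]{BCX} H.~Bahouri, J.-Y.~Chemin, C.-J.~Xu, \emph{Trace theorem on the Heisenberg group}, Ann. Inst. Fourier 59 (2009).

\bibitem[Ba]{Ba} C.~B\"ar, \emph{Zero sets of solutions to semilinear elliptic systems of first order}, Invent. Math. 138 (1999).

\bibitem[BP]{BP} S.~Berhanu, I.~Pesenson, \emph{The trace problem for vector fields satisfying H\"ormander's condition}, Math. Z. 231 (1999).

\bibitem[CG]{CG} L.~Capogna, N.~Garofalo, \emph{Ahlfors type estimates for perimeter measures in Carnot--Carath\'eodory spaces}, J. Geom. Anal. 16 (2006).

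\bibitem[CGN]{CGN} L.~Capogna, N.~Garofalo, D.-M.~Nhieu, \emph{Mutual absolute continuity of harmonic and surface measures for H\"ormander type operators}, arXiv:0803.0784.

\bibitem[CCW]{CCW} A.~Carbery, M.~Christ, J.~Wright, \emph{Multidimensional van der Corput and sublevel set estimates}, J. Amer. Math. Soc. 12 (1999).

\bibitem[DGN]{DGN} D.~Danielli, N.~Garofalo, D.-M.~Nhieu, \emph{Non-doubling Ahlfors measures, perimeter measures, and the characterization of the trace spaces of Sobolev functions in Carnot--Carath\'eodory spaces}, Mem. Amer. Math. Soc. 182 (2006).

\bibitem[FV]{FV} P.~Friz, N.~Victoir, \emph{Multidimensional stochastic processes as rough paths}, Cambridge Univ. Press, 2010.

\bibitem[Ga]{Ga} E.~Gagliardo, \emph{Caratterizzazioni delle tracce sulla frontiera relative ad alcune classi di funzioni in $n$ variabili}, Rend. Sem. Mat. Univ. Padova 27 (1957).

\bibitem[GN96]{GN96} N.~Garofalo, D.-M.~Nhieu, \emph{Isoperimetric and Sobolev inequalities for Carnot--Carath\'eodory spaces and the existence of minimal surfaces}, Comm. Pure Appl. Math. 49 (1996).

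\bibitem[GN98]{GN98} N.~Garofalo, D.-M.~Nhieu, \emph{Lipschitz continuity, global smooth approximations and extension theorems for Sobolev functions in Carnot--Carath\'eodory spaces}, J. Anal. Math. 74 (1998).

\bibitem[GMM]{GMM} D.~Gerosa, R.~Monti, D.~Morbidelli, \emph{A trace theorem for Martinet-type vector fields}, arXiv:1806.07953.

\bibitem[GS]{GS} R.~Gibara, N.~Shanmugalingam, \emph{Trace and extension theorems for homogeneous Sobolev and Besov spaces for unbounded uniform domains in metric measure spaces}, Proc. Steklov Inst. Math. 323 (2023).

\bibitem[HK]{HK} P.~Haj\l asz, P.~Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. 145 (2000).

\bibitem[HKT]{HKT} P.~Haj\l asz, P.~Koskela, H.~Tuominen, \emph{Sobolev embeddings, extensions and measure density condition}, J. Funct. Anal. 254 (2008).

\bibitem[J]{J} D.~Jerison, \emph{The Poincar\'e inequality for vector fields satisfying H\"ormander's condition}, Duke Math. J. 53 (1986).

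\bibitem[Ko]{Ko} P.~Koskela, \emph{Capacity extension domains}, Ann. Acad. Sci. Fenn. Ser. A I Math. Dissertationes 73 (1990).

\bibitem[Ma]{Ma} L.~Mal\'y, \emph{Trace and extension theorems for Sobolev-type functions in metric spaces}, arXiv:1704.06344.

\bibitem[MM02]{MM02} R.~Monti, D.~Morbidelli, \emph{Trace theorems for vector fields}, Math. Z. 239 (2002).

\bibitem[MM05]{MM05} R.~Monti, D.~Morbidelli, \emph{Regular domains in homogeneous groups}, Trans. Amer. Math. Soc. 357 (2005), 2975--3011.

\bibitem[MM18]{MM18} R.~Monti, D.~Morbidelli, \emph{John and uniform domains in generalized Siegel boundaries}, arXiv:1805.06791.

\bibitem[NSW]{NSW} A.~Nagel, E.~M.~Stein, S.~Wainger, \emph{Balls and metrics defined by vector fields I: Basic properties}, Acta Math. 155 (1985).

\bibitem[RS]{RS} L.~P.~Rothschild, E.~M.~Stein, \emph{Hypoelliptic differential operators and nilpotent groups}, Acta Math. 137 (1976).

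\bibitem[SS]{SS} B.~Stovall, B.~Street, \emph{Coordinates adapted to vector fields: canonical coordinates}, arXiv:1709.04528.

\bibitem[St]{St} B.~Street, \emph{Function spaces and trace theorems for maximally subelliptic boundary value problems}, arXiv:2510.12775.

\end{thebibliography}

\end{document}
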